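\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}

\title{Asymptotics for Pull on Expander Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panagiotou and Reisser determined, up to an error $o(1)$, the distribution of the runtime of the rumor spreading protocol \emph{pull} on the complete graph with $n$ vertices. We determine this distribution on every almost regular graph with degrees $\omega(\ln n)$ whose random walk has all nontrivial eigenvalues at most $\rho<1/4$ in absolute value. This includes $G(n,p)$ whenever $np=\omega(\ln n)$.

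The law of the complete graph persists if and only if the degrees are at least $n^{1/4-o(1)}$. For smaller degrees it is shifted by an explicit amount, caused by pairs of neighbors that keep calling each other. We also show that the condition $\omega(\ln n)$ is optimal. On the complete graph our description has a polynomially small error, and it shows that the error in the theorem of Panagiotou and Reisser is of exact order $1/\ln n$.
\end{abstract}

\section{Introduction}

The protocol \emph{pull} is one of the basic ways to disseminate information in a network \cite{Demers,Karp}. Initially a single vertex $v$ of a graph $G$ is informed. In each round every uninformed vertex calls a uniformly random neighbor, and it becomes informed if that neighbor was informed before the round. The \emph{runtime} $X(G,v)$ is the number of rounds until all vertices are informed. For the complete graph $K_n$ we write $X_n$.

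\paragraph{Related Work}
Doerr and Kostrygin \cite{DK} proved that $\E[X_n]=\log_2n+\log_2\ln n+O(1)$. The distribution of $X_n$ was found by Panagiotou and Reisser \cite{PR}. Let $(J_t)_{t\ge0}$ be the Galton--Watson process with $J_0=1$ and offspring distribution $1+\mathrm{Po}(1)$, and let $H=\lim_{t\to\infty}2^{-t}J_t$. Their theorem states that
\begin{equation}\label{eq:PR}
\sup_{k\in\mathbb N}\big|P(X_n\ge k)-P\big(\lceil\log_2n+\log_2\ln n-\log_2H\rceil\ge k\big)\big|=o(1).
\end{equation}
No rate of convergence is given there. Results of the same type are known on $K_n$ for the protocol \emph{push} \cite{DPRpush} and for consensus protocols \cite{BP}. Series expansions and numerical methods for the densities of limits like $H$ can be found in \cite{Kut,CHM}.

For sparser graphs the results that we know of are far less precise. Consider \emph{expander sequences}, in which the ratio of maximum and minimum degree tends to one and the normalized nontrivial eigenvalues tend to zero. On these \emph{push} has the same runtime as on $K_n$ to first order \cite{PPSS}. Daknama, Panagiotou and Reisser \cite{DPRrob} showed the same for \emph{pull}, that is, the runtime is $\log_2n+o(\ln n)$ with high probability; see also \cite{ORSS}. This leaves open what the second order term is, and whether \eqref{eq:PR} is special to the complete graph.

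\paragraph{Results}
Let $G=(V,E)$ be a connected simple graph with $n$ vertices, degrees $d_v$, minimum degree $\delta\ge2$ and maximum degree $\Delta$. Let $Q$ be the transition matrix of the simple random walk on $G$, and let $\rho(G)$ be the largest absolute value of an eigenvalue of $Q$ other than $1$. Our error bounds are in terms of
\[
\eta=\frac{\ln n}{\delta}+\frac{\Delta}{\delta}-1 .
\]
Write $d_{vw}$ for the number of common neighbors of $v$ and $w$. With sums over ordered pairs of adjacent vertices, set for $j\in\mathbb N_0$
\[
N_j=\sum_{(v,w)}\frac1{d_v(d_vd_w)^j},\qquad
N_j'=\sum_{(v,w)}\frac1{d_v(d_vd_w)^j}\cdot\frac{d_v+d_w-2+d_{vw}}{d_vd_w}.
\]
Thus $N_0=n$, and $N_j=n/d^{2j}$ if $G$ is $d$-regular. Finally, let
\[
\Phi(\lambda)=\sum_{j\ge0}\Big(N_j\,e^{-\lambda2^{-j}}+N_j'\,e^{-\frac34\lambda2^{-j}}\Big),
\]
and let $\Lambda\ge1$ be independent of $H$ with $P(\Lambda\le\lambda)=e^{-\Phi(\lambda)}$ for $\lambda\ge1$. Our main result is the following.

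\begin{theorem}\label{thm:main}
For every $\rho<1/4$ there are $c,C>0$ such that for all graphs $G$ with $\rho(G)\le\rho$ and all $v\in V$
\[
\sup_{k\in\mathbb N}\big|P\big(X(G,v)\ge k\big)-P\big(\lceil\log_2n+\log_2\Lambda-\log_2H\rceil\ge k\big)\big|\le C\eta^c .
\]
\end{theorem}

The function $\Phi$ has a simple meaning. After $t$ rounds a vertex whose calls behave typically is uninformed with probability about $e^{-\lambda}$, where $\lambda=2^tH/n$. Suppose, however, that the last call of $v$ goes to $w$, and that $v$ and $w$ called each other in the $j$ preceding rounds. This costs a factor $(d_vd_w)^{-j}$, but it divides the exponent $\lambda$ by $2^j$. The terms with $N_j'$ account for one more wasted call. So $\Phi(\lambda)$ approximates the expected number of uninformed vertices.

The variable $\Lambda$ is concentrated around
\[
L=L(G)=\max_{j\in\mathbb N_0}2^j\ln N_j ,
\]
and this gives a statement of the same shape as \eqref{eq:PR}.

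\begin{corollary}\label{cor:L}
Let $\rho<1/4$.
\begin{itemize}
\item[a)] In the setting of Theorem~\ref{thm:main},
\[
\sup_{k\in\mathbb N}\big|P\big(X(G,v)\ge k\big)-P\big(\lceil\log_2n+\log_2L-\log_2H\rceil\ge k\big)\big|=O\big(\eta^c+1/\ln\delta\big).
\]
\item[b)] For a sequence of graphs with $\rho(G)\le\rho$ and $\eta\to0$, the statement \eqref{eq:PR} holds with $X(G,v)$ in place of $X_n$ if and only if $\delta\ge n^{1/4-o(1)}$.
\end{itemize}
\end{corollary}

For $d$-regular graphs $L=\max_j2^j\ln(n/d^{2j})$. This equals $\ln n$ for $d\ge n^{1/4}$, and by \eqref{eq:max} below we always have
\[
\log_2L=\frac{\ln n}{2\ln d}+\log_2\ln d+O(1).
\]
For instance, if $d=\Theta(\ln^2n)$, then the second order term of the runtime is of order $\ln n/\ln\ln n$ instead of $\ln\ln n$. The results apply to every expander sequence with $\delta=\omega(\ln n)$. They also apply to almost every $G(n,p)$ with $np=\omega(\ln n)$, since then with high probability $\eta\to0$ by the Chernoff bound and $\rho(G)\to0$ by \cite{CR}.

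Theorem~\ref{thm:main} is stronger than \eqref{eq:PR} on the complete graph as well. Let $\Gamma$ be independent of $H$ with $P(\Gamma\le x)=\exp(-e^{-x})$. Let $\gamma=\E[\Gamma]$ be Euler's constant, and let $g$ be the density of $-\log_2H$.

\begin{corollary}\label{cor:Kn}
There is a $c>0$ such that, with $\Lambda_n=\max\{1,\ln n+\Gamma\}$,
\[
\sup_{k\in\mathbb N}\big|P(X_n\ge k)-P\big(\lceil\log_2n+\log_2\Lambda_n-\log_2H\rceil\ge k\big)\big|=O(n^{-c}).
\]
Moreover, the left-hand side of \eqref{eq:PR} equals
\[
\frac{\gamma+o(1)}{\ln2\cdot\ln n}\,\max_{k\in\mathbb N}g(k-\log_2n-\log_2\ln n)=\Theta\Big(\frac1{\ln n}\Big).
\]
\end{corollary}

Our last result needs no expansion and no lower bound on the growth of the degree.

\begin{theorem}\label{thm:lower}
For every sequence of connected $d$-regular graphs with $d\to\infty$, uniformly in $v$ and $k$,
\[
P\big(X(G,v)\ge k\big)\ge P\big(\lceil\log_{2-2/d}n+\log_2L-\log_2H\rceil\ge k\big)-o(1).
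\]
\end{theorem}

So no regular graph is asymptotically faster than the expanders of the same degree in Corollary~\ref{cor:L}. Furthermore, $\log_{2-2/d}n\ge\log_2n+(\ln n)/d$, and $g$ is positive and continuous. Hence, if $d\to\infty$ and $d=O(\ln n)$, then the supremum in Corollary~\ref{cor:L}\,a) stays bounded away from zero for \emph{every} sequence of connected $d$-regular graphs. In this sense the range $\delta=\omega(\ln n)$ is best possible. We did not optimize the exponent $c$, and we do not know the best constant in the condition $\rho<1/4$.

\paragraph{Outline}
Subsection~\ref{ss:main} derives Theorem~\ref{thm:main} from four lemmas, and Subsection~\ref{ss:cor} proves the corollaries. The first rounds are compared with $(J_t)$, as in \cite{PR}; see Lemma~\ref{lem:start}. After that the number of informed vertices no longer determines the evolution, so we count paths in space and time instead; see Lemma~\ref{lem:middle}. The last rounds are treated in Lemmas~\ref{lem:up} and~\ref{lem:low}. There we use the well-known fact that \emph{pull} viewed backwards in time is \emph{push}; see \cite{CLP}, and \cite{CRR} for a similar duality. The four lemmas are proved in Subsections~\ref{ss:start}--\ref{ss:low}, and Theorem~\ref{thm:lower} in Subsection~\ref{ss:lower}.

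\section{Proofs}
\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}

We may assume that $1/8\le\rho<1/4$ and that $\eta$ is smaller than any given constant depending on $\rho$. Then $\delta$ is large, $\Delta\le2\delta$ and $1/n\le1/\delta\le\eta$. The stationary distribution $\pi$ of $Q$ satisfies $1/(2n)\le\pi(x)\le2/n$. The letter $C$ denotes constants that depend only on $\rho$ and may change from line to line. Fix $\kappa\in(0,1/100)$ with
\begin{equation}\label{eq:kappa}
(1/2-3\kappa)(1-\kappa)\log_2(1/\rho)\ge1+\kappa ,
\end{equation}
which is possible since $\rho<1/4$. Set
\[
\alpha=\kappa^2/100,\qquad\eps=\eta^\alpha,\qquad t_0=\lceil\log_2(\eps^{-2}\ln n)\rceil ,
\]
and note that $\eps\ge\delta^{-\alpha}\ge n^{-\alpha}$.

Abbreviate $X=X(G,v)$. Let $I_t$ and $U_t$ be the sets of informed and uninformed vertices after $t$ rounds. We let every vertex $x$, informed or not, make a call $\xi_t(x)$ in round $t$. We write $Q(x,A)=\sum_{y\in A}Q(x,y)$.

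The first lemma describes $H_G=2^{-t_0}n\pi(I_{t_0})$.

\begin{lemma}\label{lem:start}
\begin{itemize}
\item[a)] $H$ has a bounded density. The density $g$ of $-\log_2H$ is continuous and positive, and it tends to zero at $\pm\infty$.
\item[b)] $\sup_x|P(H_G\le x)-P(H\le x)|\le C\sqrt\eps$.
\end{itemize}
\end{lemma}

Call $S\subseteq V$ \emph{typical} if $\eps\le2^{-t_0}n\pi(S)\le1/\eps$. By the lemma $I_{t_0}$ is typical with probability at least $1-C\sqrt\eps$. A typical set satisfies
\begin{equation}\label{eq:S}
\tfrac12\eps^{-1}\ln n\le|S|\le4\eps^{-3}\ln n .
\end{equation}
In the next three lemmas, and in their proofs, all probabilities are conditional on $I_{t_0}=S$ for a typical set $S$. The first of them says that, while its density is small, the informed set resembles a random set.

\begin{lemma}\label{lem:middle}
Let $T\in\mathbb N$ be such that $\theta=2^T\pi(S)\in[\delta^{-\alpha}/2,\eps]$, and let $I=I_{t_0+T}$.
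\begin{itemize}
\item[a)] If $A\subseteq V$ and $|A|\le\min\{12\theta^{-1}\ln n,\ \eps\delta\}$, then $P(A\cap I=\emptyset)\le\exp(-(1-C\eps)\theta|A|)$.
\item[b)] Let $x$ be a random vertex, independent of $I$, whose law is pointwise at most $n^{\kappa^2/2}\pi$. Then
\[
P(x\in I)\le2\theta,\qquad\E|Q(x,I)-\theta|\le C\sqrt\eps\,\theta,\qquad P\big(Q(x,I)>\theta^{1/4}\big)\le C\theta^{3/2}.
\]
\end{itemize}
\end{lemma}

From this we obtain matching bounds on the runtime. Let $\lambda_t=2^{t-t_0}\pi(S)$, which is the value of $2^tH_G/n$.

\begin{lemma}\label{lem:up}
For all $t$ we have $P(X\le t)\ge\exp\big(-\Phi((1-\eps^{1/5})\lambda_t)\big)-C\eps$.
\end{lemma}

\begin{lemma}\label{lem:low}
For all $t$ we have $P(X\le t)\le\exp\big(-\Phi((1+\eps^{1/5})\lambda_t)\big)+C\eps^{1/8}$.
\end{lemma}

To prove the theorem, take $\Lambda$ independent of the process and average over $I_{t_0}$. Since $\Phi(\lambda)\ge n/e$ for $\lambda\le1$, the last two lemmas show that $P(X\le t)$ lies between the two values
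\[
P\big((1\pm\eps^{1/5})H_G\ge2^{-t}n\Lambda\big)\pm C\eps^{1/8}.
\]
By Lemma~\ref{lem:start}\,b) we may replace $H_G$ by $H$. As $g$ is bounded, we may then drop the factor $1\pm\eps^{1/5}$. Both steps cost at most $C\eps^{1/8}$. Finally, $H\ge2^{-t}n\Lambda$ is equivalent to $\lceil\log_2n+\log_2\Lambda-\log_2H\rceil\le t$. This proves Theorem~\ref{thm:main} with $c=\alpha/8$.\qed

\subsection{Proofs of Corollaries~\ref{cor:L} and~\ref{cor:Kn}}\label{ss:cor}

We first collect some facts about $\Phi$, which are also used later. From the definitions,
\begin{equation}\label{eq:N}
\Delta^{-2}\le N_{j+1}/N_j\le\delta^{-2}\qquad\text{and}\qquad N_j'\le3N_j/\delta .
\end{equation}
Given $\lambda>0$, let $y_j=\lambda2^{-j}$, $\varphi_j=N_je^{-y_j}$ and $\varphi_j'=N_j'e^{-3y_j/4}$. Let
\[
\J(\lambda)=\{j\in\mathbb N_0:\tfrac14\ln\delta\le y_j\le6\ln\delta\},
\]
a set with at most five elements.

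\begin{lemma}\label{lem:Phi}
\begin{itemize}
\item[a)] For all $u\ge0$ we have $\sum_jN_j\exp(-y_j2^{-u})\le2\Delta^{2u+1/5}\Phi(\lambda)$.
\item[b)] If $\lambda\ge\frac14\ln\delta$, then $\Phi(\lambda)\le C\sum_{j\in\J(\lambda)}\varphi_j$ and $\sum_{j\notin\J(\lambda)}(\varphi_j+\varphi_j')\le C\delta^{-1/2}\Phi(\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $i=\lfloor u\rfloor$ and $s=2(1-2^{i-u})\in[0,1)$. Then $2^{-u}=(1-s)2^{-i}+s2^{-i-1}$. Moreover $i+s\le u+1/10$, because $2(1-2^{-x})-x<0.09$ on $[0,1]$. By \eqref{eq:N},
\[
\varphi_{j+i}+\varphi_{j+i+1}\ge\varphi_{j+i}^{1-s}\varphi_{j+i+1}^s\ge\Delta^{-2(i+s)}N_j\exp(-y_j2^{-u}).
\]
Now sum over $j$.

b) If $y_j>6\ln\delta$, then $\varphi_j\le\Delta^2e^{-y_j/2}\varphi_{j+1}\le4\varphi_{j+1}/\delta$. If $y_j<\frac14\ln\delta$, then $j\ge1$ and $\varphi_j\le\delta^{-2}e^{y_j}\varphi_{j-1}\le\varphi_{j-1}/\delta$. Thus $\sum_{j\notin\J(\lambda)}\varphi_j\le(5/\delta)\sum_j\varphi_j$. Also $\varphi_j'\le6\sqrt{\varphi_j\varphi_{j+1}}$ by \eqref{eq:N}. Both claims follow with the Cauchy--Schwarz inequality.
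\end{proof}

Let $j^*$ attain the maximum in the definition of $L$. Comparing it with $j^*\pm1$ by means of \eqref{eq:N}, and using $N_0=n\ge\delta$ if $j^*=0$, we get for every graph
\begin{equation}\label{eq:max}
\ln\delta\le\ln N_{j^*}\le4\ln\Delta .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:L}]
a) We may again assume that $\eta$ is small. For $\lambda\ge L$ we have $\varphi_j\le\exp(-y_j(1-L/\lambda))$. As $L\ge\ln n$, Lemma~\ref{lem:Phi}\,b) gives
\[
P(\Lambda>\lambda)\le\Phi(\lambda)\le C\delta^{-(1-L/\lambda)/4}.
\]
For $\lambda\le L$ we have $\varphi_{j^*}=N_{j^*}^{1-\lambda/L}$, and so $P(\Lambda\le\lambda)\le\exp(-\delta^{1-\lambda/L})$ by \eqref{eq:max}. Together, $\E[\min\{1,|\ln(\Lambda/L)|\}]\le C/\ln\delta$. Since $g$ is bounded, the claim follows from Theorem~\ref{thm:main}.

b) Since $g$ is positive and continuous, a) shows that \eqref{eq:PR} holds for $X(G,v)$ if and only if $L/\ln n\to1$. We have $L\ge\ln n$ and $n\Delta^{-2j}\le N_j\le n\delta^{-2j}$. If $\delta\ge n^{1/4-o(1)}$, then $2^j\ln N_j\le(1+o(1))\ln n$ for $j\le2$, and $\ln N_j<0$ for $j\ge3$. Otherwise $\Delta\le n^{1/4-u}$ along a subsequence, for some $u>0$, and there $L\ge2\ln N_1\ge(1+4u)\ln n$.
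\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kn}]
For $K_n$ we have $\rho(K_n)=1/(n-1)$ and $\eta=(\ln n)/(n-1)$. For $\lambda\ge1$,
\[
\Phi(\lambda)=ne^{-\lambda}+O(e^{-3\lambda/4}+1/n).
\]
So the distribution functions of $\Lambda$ and $\Lambda_n$ differ by $O(n^{-3/8})$ for $\lambda\ge\frac12\ln n$, and below this value both are at most $e^{-\sqrt n}$. This proves the first claim.

Let $F$ be the distribution function of $-\log_2H$, and let $z=k-\log_2n-\log_2\ln n$. Since $g=F'$ is bounded and uniformly continuous, we obtain, uniformly in $k$,
\[
P(X_n\le k)=\E\Big[F\Big(z-\log_2\frac{\Lambda_n}{\ln n}\Big)\Big]+O(n^{-c})=F(z)-\frac{\gamma\,g(z)+o(1)}{\ln2\cdot\ln n}.
\]
The maximum of $g(z)$ over $k$ is at least $\min_{[0,1]}g>0$, and the second claim follows.
\end{proof}

The recursion in \cite{PR} allows a vertex to call itself, so that with $i$ informed vertices a call succeeds with probability $i/n$ instead of $i/(n-1)$. Corollary~\ref{cor:Kn} holds for this convention too. Indeed, the $\chi^2$-divergence for one call is $i/((n-i)(n-1)^2)$, so the transitions of the two chains differ by $O(n^{-1/2})$ in total variation. Moreover, $P(X_n>2\log_2n)=O(n^{-c})$ by the corollary.

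\subsection{Proof of Lemma~\ref{lem:start}}\label{ss:start}

Part a) is classical in substance, see \cite{AN}, and the existence of a density is also shown in \cite{PR}. We include a short argument. The variable $H$ has mean $1$ and variance $1/2$. It is distributed as $(H^{(1)}+\dots+H^{(J_1)})/2$, where the $H^{(i)}$ are independent copies of $H$. So its characteristic function satisfies $\chi(2s)=h(\chi(s))$ with $h(z)=ze^{z-1}$.

For small $s_0>0$ we have $\max_{[s_0,2s_0]}|\chi|<1$. As $|h(z)|\le h(|z|)$ and the iterates of $h$ tend to zero on $[0,1)$, we get $\chi(s)\to0$ as $|s|\to\infty$. Since $h'(0)=1/e$, for large $|s|$ we have $|\chi(2s)|\le0.4|\chi(s)|$ and $|\chi'(2s)|\le0.2|\chi'(s)|$. Hence $\chi$ and $\chi'$ are integrable. By Fourier inversion $H$ has a density $f$ such that $f(x)$ and $xf(x)$ are continuous and vanish at infinity.

By the distributional identity, the open set $\{f>0\}$ is mapped into itself by $x\mapsto mx/2$ for every $m\in\mathbb N$. Therefore it equals $(0,\infty)$. As $g(y)=2^{-y}f(2^{-y})\ln2$, this proves a).

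For b), suppose that $|I_t|=i$. The number of newly informed vertices is a sum of independent indicators with means $Q(x,I_t)\le i/\delta$. These means add up to $i+O(i^2\eta')$, where $\eta'=1/\delta+\Delta/\delta-1\le\eta$. By Le Cam's inequality \cite{LeCam}, such a sum is within total variation distance $O(\sum_xQ(x,I_t)^2)$ of the Poisson law with the same mean. It is therefore within $C\eta'i^2$ of $\mathrm{Po}(i)$. Since $\E[J_t^2]\le2\cdot4^t$, a stepwise coupling gives
\begin{equation}\label{eq:couple}
P(|I_t|\ne J_t)\le C\eta'4^t .
\end{equation}
We use this at $t_*=\lceil\log_2\eps^{-2}\rceil$, where the bound is at most $\eps$.

From $t_*$ on we follow $V_t=n\pi(I_t)$. By stationarity,
\[
2V_t-\E[V_{t+1}\mid I_t]=n\sum_{x\in I_t}\pi(x)Q(x,I_t)\in[0,2V_t^2/\delta],\qquad\Var[V_{t+1}\mid I_t]\le2V_t .
\]
Thus $\E[V_t]\le2^{t+1}$ and $\E[V_t^2]\le C4^t$. Doob's decomposition of $2^{-t}V_t$ gives
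\[
\E|H_G-2^{-t_*}V_{t_*}|\le C(2^{-t_*/2}+2^{t_0}/\delta)\le C\eps .
\]
Also $V_{t_*}=(1+O(\eta))|I_{t_*}|$ and $\E|H-2^{-t_*}J_{t_*}|\le2^{-t_*/2}\le\eps$. So there is a coupling with $P(|H_G-H|>\sqrt\eps)\le C\sqrt\eps$. Since $f$ is bounded, b) follows.\qed

\subsection{Proof of Lemma~\ref{lem:middle}}\label{ss:middle}

By \eqref{eq:S} and the assumption on $\theta$ we have $(1-\kappa)\log_2n\le T\le\log_2n$ and $2^T/n\le2\theta/|S|$.

\paragraph{Paths.}
A \emph{path} of length $k$ is a sequence $\omega=(\omega_0,\dots,\omega_k)$ of vertices in which each step either stays put or \emph{moves} along an edge. Its \emph{pattern} is the set of steps that are moves. Its weight $\wt(\omega)$ is the product of $Q(\omega_{i-1},\omega_i)$ over these steps. The paths from $x$ to $y$ with a given pattern of $m$ moves have total weight $Q^m(x,y)$.

In a path of length $T$ we assign step $i$ to round $t_0+T+1-i$. The path is \emph{open} if each of its moves is the call made in the corresponding round, which has probability $\wt(\omega)$. A vertex is in $I$ if and only if an open path of length $T$ leads from it to $S$.

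Call a path or a pattern \emph{mobile} if, for every $k$, any $k$ consecutive steps contain at least $k/2-\kappa T$ moves. Segments of mobile paths are mobile. By Hoeffding's inequality, the fraction of patterns of length $T$ that are not mobile is at most $T^2e^{-2\kappa^2T}\le n^{-\kappa^2}$.

Let $\Pi(x,y)=\pi(y)$ and $E_m=Q^m-\Pi$ for $m\ge0$. By reversibility and $\Delta\le2\delta$, the Euclidean operator norm of $E_m$ is at most $2\rho^m$. So \eqref{eq:kappa} gives
\begin{equation}\label{eq:mix}
\rho^m\le n^{-1-\kappa}\quad\text{and}\quad Q^m(x,y)=(1+O(n^{-\kappa}))\pi(y)\qquad\text{for }m\ge(1/2-3\kappa)T .
\end{equation}
Consequently, for every $x\in V$, the mobile paths of length $T$ from $x$ to $S$ have total weight
\begin{equation}\label{eq:first}
(1+O(n^{-\kappa^2}))\theta .
\end{equation}

The key estimate concerns pairs of paths. Let
\[
\psi_k=2^k/n+\bar\rho^{\,k}/\delta,\qquad\text{where}\quad\bar\rho=\max\{2\sqrt\rho,(1+\rho)^2/2\}<1 .
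\]

\begin{lemma}\label{lem:pairs}
Let $v,s\in V$ and $1\le k\le T$. Let $\omega$ range over the mobile paths of length $T$ from $v$ to $s$. Let $\sigma$ range over the mobile paths of length $k$ of one of the following kinds:
\begin{itemize}
\item[(i)] from a given vertex $v'\ne v$ to $\omega_k$;
\item[(ii)] from $\omega_{T-k}$ to a given vertex $s'\ne s$;
\item[(iii)] from $\omega_i$ to $\omega_{i+k}$, for a given $i$, and different from $(\omega_i,\dots,\omega_{i+k})$.
\end{itemize}
In each case $\sum_{\omega,\sigma}\wt(\omega)\wt(\sigma)\le C\psi_k2^T/n$.
\end{lemma}

\begin{proof}
Reversing a path changes its weight by a factor of at most $2$, so (ii) follows from (i).

The rows and columns of $Q$ have Euclidean norm at most $2\delta^{-1/2}$. Since $E_m=QE_{m-1}=E_{m-1}Q$, for $m\ge1$ the rows and columns of $E_m$ have Euclidean norm at most $C\rho^m\delta^{-1/2}$. Its entries are at most $C\rho^m/\delta$ in absolute value; this is clear for $m=1$, and otherwise $E_m=QE_{m-2}Q$. The column sums of $Q^m$ are at most $2$, and the rows and columns of $E_0$ have $\ell^1$-norm at most $4$. Hence, whenever $m+m'\ge1$,
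\begin{equation}\label{eq:had}
\sum_y|E_m(x,y)E_{m'}(x',y)|\le\zeta:=C\rho^{m+m'}/\delta\qquad\text{for all }x,x',
\end{equation}
and the same holds for the transposed matrices. We also use the inequality
\begin{equation}\label{eq:split}
Q^m(x,y)Q^{m'}(x',y)\le\frac2n\big(Q^m(x,y)+Q^{m'}(x',y)\big)+|E_m(x,y)E_{m'}(x',y)| ,
\end{equation}
which follows from $pp'=q(p+p')-q^2+(p-q)(p'-q)$ with $q=\pi(y)$.

Fix the patterns of $\omega$ and $\sigma$. Say that $\sigma$ has $m'$ moves, and that $\omega$ has $m_0$, $m$ and $m_1$ moves before, during and after the $k$ steps in question. Only patterns with $m+m'\ge1$ contribute. Both $m_0+m+m_1$ and $m_0+m'+m_1$ are at least $(1/2-3\kappa)T$. In case (iii) the contribution is at most
\[
\sum_{x,y}Q^{m_0}(v,x)\,Q^m(x,y)Q^{m'}(x,y)\,Q^{m_1}(y,s).
\]
Insert \eqref{eq:split}. By \eqref{eq:mix} its first term yields at most $C/n^2$. Its second term yields $(Q^{m_0}MQ^{m_1})(v,s)$, where $M(x,y)=|E_m(x,y)E_{m'}(x,y)|$. The row and column sums of $M$ are at most $\zeta$ by \eqref{eq:had}, and hence so is its operator norm. Entrywise,
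\[
Q^{m_0}MQ^{m_1}\le\Pi MQ^{m_1}+Q^{m_0}M\Pi+E_{m_0}ME_{m_1}\le C\zeta\,(1/n+\rho^{m_0+m_1}).
\]
So the two patterns contribute at most
\begin{equation}\label{eq:pattern}
C\Big(\frac1{n^2}+\frac{\rho^{m+m'}}{\delta n}+\frac{\rho^{m_0+m+m_1+m'}}{\delta}\Big).
\end{equation}
In case (i) we have $m_0=0$, and the contribution is at most $\sum_yQ^m(v,y)Q^{m'}(v',y)Q^{m_1}(y,s)$. Here \eqref{eq:pattern} follows directly from \eqref{eq:mix}--\eqref{eq:split} and $Q^{m_1}(y,s)\le2/n+2\rho^{m_1}$.

Now sum \eqref{eq:pattern} over the at most $2^{T+k}$ pairs of mobile patterns. The first term gives at most $2^{T+k}/n^2$, and the second at most $2^{T-k}(1+\rho)^{2k}/(\delta n)$. In the third term the exponent is at least $(1/2-2\kappa)T+k/2$, so by \eqref{eq:mix} it gives at most $2^T(2\sqrt\rho)^k/(\delta n)$.
\end{proof}

\paragraph{Proof of a).}
Consider an auxiliary model in which every move $(x,y)$ is open in every round independently, with probability $1-e^{-Q(x,y)}$. If the informed set is $I'$, then in this model the vertices $x\notin I'$ join it independently with probabilities $1-e^{-Q(x,I')}\le Q(x,I')$. By a monotone coupling it suffices to prove a) for the auxiliary model. There a path $\omega$ is open with probability between $(1-T/\delta)\wt(\omega)$ and $\wt(\omega)$.

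We use Janson's inequality \cite[Thm.~2.18]{JLR}. For a family of subsets of a ground set with independently open elements, it bounds the probability that no member is open by $\exp(-\mu+\mu'/2)$. Here $\mu$ is the expected number of open members, and $\mu'$ is the expected number of ordered pairs of distinct intersecting open members. We identify a mobile path with its set of moves, each labeled by its round.

Let $\Omega$ be the set of mobile paths of length $T$ from $A$ to $S$. A \emph{detour} of $\omega\in\Omega$ is a path $\sigma$ as in Lemma~\ref{lem:pairs}, together with its position in time, where $k$ and $i$ are arbitrary, $v'\in A$ and $s'\in S$. Let $D(\omega)$ be the total weight of the detours of $\omega$. By Lemma~\ref{lem:pairs},
\begin{align*}
\sum_{\omega\in\Omega}\wt(\omega)D(\omega)&\le C|A|\theta\sum_{k=1}^T\big(|A|+|S|+T-k+1\big)\psi_k\\
&\le C|A|\theta\Big((|A|+|S|)\Big(\frac\theta{|S|}+\frac1\delta\Big)+\frac T\delta\Big)\le C\eps|A|\theta .
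\end{align*}
The last step uses \eqref{eq:S}, the bounds on $|A|$, and $\theta\le\eps$.

Apply Janson's inequality to $\Omega'=\{\omega\in\Omega:D(\omega)\le1\}$. By \eqref{eq:first} and the last display, $\mu\ge(1-C\eps)|A|\theta$. Suppose that $\omega'\in\Omega$ is different from $\omega$ and shares a move with it. Cut $\omega'$ at the times $i$ with $\omega_i'=\omega_i$. The pieces that do not follow $\omega$ form a nonempty set of detours of $\omega$. This set determines $\omega'$, and it contains exactly the moves of $\omega'$ that are not moves of $\omega$. Therefore
\[
\mu'\le\sum_{\omega\in\Omega'}\wt(\omega)\big(e^{D(\omega)}-1\big)\le2\sum_{\omega\in\Omega}\wt(\omega)D(\omega)\le C\eps|A|\theta ,
\]
and a) follows.

\paragraph{Proof of b).}
We return to \emph{pull}. Let $I^*\subseteq I$ be the set of vertices from which an open mobile path leads to $S$. By \eqref{eq:first}, $P(v\in I^*)\le(1+C\eps)\theta$ for all $v$. Since $\pi$ is stationary, $\E[\pi(I\setminus I^*)]\le n^{-\kappa^2}\theta$. As $n^{-\kappa^2/2}\le\theta$, the assumption on $x$ gives
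\[
P(x\in I\setminus I^*)\le\theta^2\qquad\text{and}\qquad\E[Q(x,I\setminus I^*)]\le\theta^2 .
\]
In particular $P(x\in I)\le2\theta$.

Let $v,v'\in I^*$ be distinct, and choose open mobile paths $\omega,\omega'$ from them to $S$. If $\omega_i\ne\omega_i'$ for all $i$, then the two paths depend on different calls. Otherwise the segment of $\omega'$ up to the first meeting is of kind (i) in Lemma~\ref{lem:pairs}, and this segment and $\omega$ depend on different calls. Thus, for $v\ne v'$,
\[
P(v,v'\in I^*)\le(1+C\eps)\theta^2+C\theta\sum_{k\le T}\psi_k\le(1+C\eps)\theta^2 ,
\]
because $\sum_k\psi_k\le C(\theta/|S|+1/\delta)\le C\eps\theta$. It follows that
\[
\E[Q(x,I^*)^2]\le(1+C\eps)\theta^2+2\theta/\delta\le(1+C\eps)\theta^2 .
\]
On the other hand, a) for single vertices gives $\E[Q(x,I^*)]\ge(1-C\eps)\theta$. Hence $\E[(Q(x,I^*)-\theta)^2]\le C\eps\theta^2$. The two remaining claims follow from the Cauchy--Schwarz and Markov inequalities, applied to $Q(x,I^*)$ and $Q(x,I\setminus I^*)$ separately.\qed

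\subsection{Proof of Lemma~\ref{lem:up}}\label{ss:up}

\paragraph{The backward process.}
For $v\in V$ and a time $t$, let $B_0=\{v\}$ and $B_{s+1}=B_s\cup\xi_{t-s}(B_s)$. Then $v\in U_t$ if and only if $B_R\subseteq U_{t-R}$, and $B_R$ is independent of $U_{t-R}$. We reveal the calls one at a time and add each target to the current set at once. A call is a \emph{miss} if its target is already in the current set.

We always have $|B_1|=2$. For $a\in\{3,4\}$ say that the process has \emph{type} $(j,a)$ if
\[
|B_1|=\dots=|B_{j+1}|=2\qquad\text{and}\qquad|B_{j+2}|=a .
\]
Summed over $v$, the probabilities of $|B_{j+1}|=2$ add up to $N_j$. Those of type $(j,3)$ add up to $N_j'$, and those of type $(j,4)$ to a number between $(1-4/\delta)N_j$ and $N_j$.

Choose $T$ with $\theta=2^T\pi(S)\in(\eps/2,\eps]$. Let $t_1=t_0+T$, $R=t-t_1$ and $b=\lceil3\theta^{-1}\ln n\rceil$. Then $b/\delta\le C\eta/\eps\le\eps/16$. Let $\theta'=(1-C\eps)\theta$ be the rate in Lemma~\ref{lem:middle}\,a). Applying that lemma to a subset of size $\min\{|B|,b\}$, we get for all $B\subseteq V$
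\begin{equation}\label{eq:cap}
P(B\subseteq U_{t_1})\le\exp(-\theta'\min\{|B|,b\}),\qquad\text{where}\quad e^{-\theta'b}\le n^{-2}.
\end{equation}

The next lemma shows that delays are expensive once the backward process has three vertices.

\begin{lemma}\label{lem:miss}
Run the backward process for $s$ rounds from a set of size $a\in\{3,4\}$. Then its final size is at least $\min\{b,\ a2^{s-\eps-M/3}\}$, where $M$ is a random variable in $\mathbb N_0$ with $P(M\ge m)\le C\delta^{-0.9m}$ for all $m$.
\end{lemma}

\begin{proof}
For $i<b$ let $Y_i$ be the number of misses that occur while the current set has size $i$. Each such call is a miss with conditional probability at most $i/\delta$. So the $Y_i$ are dominated by independent geometric variables that are at least $m$ with probability $(i/\delta)^m$.

A round that starts with $k$ vertices and has $m$ misses ends with $2k-m\ge2k\cdot2^{-m/k}$ vertices. If a call of this round is made at current size $i$, then $k\ge\max\{3,i/2\}$. Let $\ell=\delta^{1/20}$. Unless size $b$ is reached, the final size is thus at least $a2^{s-M_1/3-D}$, where
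\[
M_1=\sum_{i\le\ell,\ i<b}Y_i\qquad\text{and}\qquad D=\sum_{\ell<i<b}2Y_i/i .
\]
We have $\E[\delta^{0.9M_1}]\le\prod_{i\le\ell}(1-i\delta^{-0.1})^{-1}\le C$. A geometric variable with ratio $p\le1/6$ has moment generating function at most $1+4px$ for $x\in[0,1]$. Hence
\[
\E[e^{\ell D/2}]\le e^{4\ell b/\delta}\le e^{\ell\eps/4},
\]
and $P(D\ge u)\le e^{-\ell u/4}$ for $u\ge\eps$. Let $M_2=\lceil3\max\{D-\eps,0\}\rceil$. Since $\ell\eps\ge\delta^{1/40}$, we get $P(M_2\ge m)\le\delta^{-m}$ for all $m\ge1$. By the independence of the dominating variables, $M=M_1+M_2$ satisfies $\E[\delta^{0.9M}]\le C$.
\end{proof}

\paragraph{Conclusion.}
Let $\lambda=2^{R-\eps}\theta'\ge(1-\eps^{1/5})\lambda_t$ and $y_j=\lambda2^{-j}$. It suffices to show that $P(X\le t)\ge e^{-\Phi(\lambda)}-C\eps$. So we may assume $\Phi(\lambda)\le\ln\delta$, which implies $\lambda\ge1$ and $R\ge2$.

Let $u_v=P(v\in U_t)$. If the backward process from $v$ has type $(j,a)$ with $j\le R-2$, apply Lemma~\ref{lem:miss} to the remaining $R-j-2$ rounds. By \eqref{eq:cap}, given $M=m$, the vertex $v$ is uninformed with probability at most
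\[
n^{-2}+\exp\big(-\tfrac a4y_j2^{-m/3}\big).
\]
The only other possibility is $|B_R|=2$, and then the probability is at most $e^{-2\theta'}\le e^{-y_{R-1}}$. We separate the case $m=0$, and use $3/4\ge2^{-0.42}$, \eqref{eq:N} and Lemma~\ref{lem:Phi}\,a). This gives
\begin{align*}
\sum_vu_v&\le\frac1n+\Phi(\lambda)+C\sum_{m\ge1}\delta^{-0.9m}\sum_{j\ge0}N_j\Big(e^{-y_j2^{-m/3}}+\delta^{-1}e^{-y_j2^{-m/3-0.42}}\Big)\\
&\le\frac1n+\Phi(\lambda)\Big(1+C\sum_{m\ge1}\delta^{-0.9m}\Delta^{2m/3+1/5}\Big)\le\frac1n+(1+C\delta^{-1/30})\Phi(\lambda).
\end{align*}
Moreover, with probability at least $1-C\delta^{-0.9}$ the type is $(0,4)$ and $M=0$. As $e^{-\lambda}\le\Phi(\lambda)/n$, this shows that $u_v\le C\delta^{-0.9}$ for every $v$.

We can generate \emph{pull} from independent uniform variables $\upsilon_{s,x}$ on $[0,1]$, by informing $x$ in round $s$ if $\upsilon_{s,x}\le Q(x,I_{s-1})$. All events $\{v\in I_t\}$ are decreasing in these variables. By Harris' inequality \cite{Harris} they are positively correlated, and so
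\[
P(X\le t)\ge\prod_v(1-u_v)\ge\exp\big(-(1+C\delta^{-1/30})\Phi(\lambda)-2/n\big)\ge e^{-\Phi(\lambda)}-C\eps .\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:low}}\label{ss:low}

Let $\lambda=(1+\eps^{1/5})\lambda_t$. We may assume that $\lambda\ge\frac14\ln\delta$. Indeed, otherwise we pass to the later time at which $\lambda\in[\frac14\ln\delta,\frac12\ln\delta)$. There $\Phi(\lambda)\ge\sqrt\delta$, so the bound for that time gives $P(X\le t)\le C\eps^{1/8}$.

Now choose $T$ with $\theta=2^T\pi(S)\in(\delta^{-\alpha}/2,\delta^{-\alpha}]$. Let $t_2=t_0+T$, $R=t-t_2$, $I=I_{t_2}$ and $U=U_{t_2}$. The last round satisfies
\begin{equation}\label{eq:W}
P(X\le t\mid U_{t-1})=\prod_{v\in U_{t-1}}\big(1-Q(v,U_{t-1})\big)\le e^{-W},\qquad\text{where}\quad W=\sum_{v,w\in U_{t-1}}Q(v,w).
\end{equation}
We will show that $W$ is unlikely to be much smaller than $\Phi(\lambda)$.

For an ordered edge $e=(v,w)$ let $Q(e)=Q(v,w)$, and run the backward process from $B_1=\{v,w\}$. Write $B^e$ for the resulting set $B_R$. We consider the at most ten types $\tau=(j,a)$ with $j\in\J(\lambda)$ and $j\le\ln n$. Let $\A_e^\tau$ be the event that the process has type $\tau$, that it has no miss afterwards, and that $B^e\subseteq U$. On this event $|B^e|=k_\tau:=a2^{R-j-2}$, and
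\[
W\ge\sum_\tau W_\tau,\qquad\text{where}\quad W_\tau=\sum_eQ(e)\mathbf 1[\A_e^\tau].
\]
By the definition of $\J(\lambda)$,
\begin{equation}\label{eq:k}
\tfrac15\theta^{-1}\ln\delta\le2^{R-j}\le k:=6\theta^{-1}\ln\delta\le\delta^{2\alpha}.
\end{equation}
Let $N_\tau=\sum_eQ(e)P(\text{the process from $e$ has type }\tau)$ and $\varphi_\tau=N_\tau\exp(-(1+\eps^{1/5})k_\tau\theta)$. The exponent here equals $\frac a4\lambda2^{-j}$. The terms of $\Phi$ with $j>\ln n$ add up to at most $1/n$. So Lemma~\ref{lem:Phi}\,b) gives
\begin{equation}\label{eq:types}
(1-C\delta^{-1/2})\Phi(\lambda)-1/n\le\sum_\tau\varphi_\tau\le\Phi(\lambda).
\end{equation}

\paragraph{The conditional mean of $W_\tau$.}
We claim that, with probability at least $1-C\eps^{1/8}$,
\begin{equation}\label{eq:mean}
\E[W_\tau\mid U]\ge(1-C\eps^{1/8})\varphi_\tau .
\end{equation}
Choose $e$ with probability proportional to $Q(e)P(\text{type }\tau)$, run its backward process conditioned on type $\tau$, and let $A=B_{j+2}$. Then $\E[W_\tau\mid U]/N_\tau$ is the probability, given $U$, that the remaining rounds from $A$ have no miss and end in a subset of $U$.

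A pair of adjacent vertices grows to size $3$ with probability $\Theta(1/\delta)$, and to size $4$ with probability $\Theta(1)$. So each $e$ is chosen with probability at most $C(\Delta/\delta)^{2j}/(n\delta)$. Given $e$, any other vertex belongs to $A$ with probability at most $C/\delta$, and only if it is adjacent to an endpoint of $e$. Since $j\le\ln n$, for all $x\in V$
\[
P(x\in A)\le C(\Delta/\delta)^{2j}/n\le Cn^{2\eta-1}\le n^{\kappa^2/2}\pi(x).
\]

Given $U$ and $A$, we run a \emph{tilted} version of the remaining rounds. In it every call is conditioned to go to a vertex of $U$ outside the current set. We abort if $A\not\subseteq U$, or if a vertex $x$ with $Q(x,I)>\theta^{1/4}$ is about to call. The event on which a call of $x$ is conditioned has probability at least
\[
1-Q(x,I)-k/\delta\ge1-2\theta^{1/4}.
\]
The tilted process grows a forest of a fixed shape, with $k_\tau$ positions and depth at most $\log_2k$. Consider a position at depth $h$, and let $\nu$ be the law of its root in $A$. By induction along the ancestral line, given $U$, this position is filled with a vertex $x$ with probability at most
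\[
(1-2\theta^{1/4})^{-h}(\nu Q^h)(x)\le2(\nu Q^h)(x).
\]
The measure $\nu Q^h$ does not depend on $U$ and is at most $n^{\kappa^2/2}\pi$. So we may average over $U$ with Lemma~\ref{lem:middle}\,b). The probability of aborting is at most $8\theta+Ck\theta^{3/2}\le C\eps^{1/4}$. The sum of $|Q(x,I)-\theta|$ over all calls made, where $x$ is the caller, has expectation at most $C\sqrt\eps\,k_\tau\theta$.

Call a run \emph{good} if it is not aborted and the sum of $Q(x,I)$ over its calls is at most $(1+\eps^{1/4})k_\tau\theta$. By Markov's inequality a run is good with probability at least $1-C\eps^{1/4}$. By Markov's inequality again, with probability at least $1-C\eps^{1/8}$ the set $U$ is such that the run is good with conditional probability at least $1-\eps^{1/8}$. The true probability of a good run is its tilted probability times a factor of at least
\[
\prod_{\text{calls}}\big(1-Q(x,I)-k/\delta\big)\ge\exp\Big(-(1+C\theta^{1/4})\big((1+\eps^{1/4})k_\tau\theta+k^2/\delta\big)\Big)\ge(1-\eps)e^{-(1+\eps^{1/5})k_\tau\theta}.
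\]
This proves \eqref{eq:mean}.

\paragraph{The conditional variance of $W_\tau$.}
Next we claim that
\begin{equation}\label{eq:var}
\E\big[\Var[W_\tau\mid U]\big]\le\delta^{-1/30}\varphi_\tau .
\end{equation}
The backward process from $e$ only examines calls of vertices in $B^e$. Summing over the possible outcomes of the two processes, we see that
\[
P(\A_e^\tau\cap\A_f^\tau\cap\{B^e\cap B^f=\emptyset\}\mid U)\le P(\A_e^\tau\mid U)\,P(\A_f^\tau\mid U).
\]
Therefore
\[
\E\big[\Var[W_\tau\mid U]\big]\le\sum_{e,f}Q(e)Q(f)\,P\big(\A_e^\tau\cap\A_f^\tau\cap\{B^e\cap B^f\ne\emptyset\}\big).
\]
Given the two backward processes, Lemma~\ref{lem:middle}\,a) and \eqref{eq:k} bound the probability of $B^e\cup B^f\subseteq U$ by $\exp(-\theta'k_\tau-\theta'|B^f\setminus B^e|)$, where $\theta'=(1-C\eps)\theta$.

Fix $e$, condition on the calls that its process examines, and write $B=B^e$. For $x\in V$ let $D_x$ be the set grown backwards from $\{x\}$ between the times $t-1-j$ and $t_2$. This takes $r=R-1-j$ rounds. If $f=(x,x')$ has type $\tau$, then $B^f=D_x\cup D_{x'}$. Since $Q(x,x')\le2Q(x',x)$, at the cost of a factor $3$ we may assume that it is $D_x$ that meets $B$. A path that stops at its first vertex in $B$ only uses calls of vertices outside $B$. Hence, under the conditioning,
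\begin{equation}\label{eq:touch}
\sum_xP(D_x\cap B\ne\emptyset)\le\sum_x\sum_{y\in B}(\mathrm{Id}+Q)^r(x,y)\le2^{r+1}|B|\le k^2 .
\end{equation}
Now condition also on the calls that define $D_x$, choose $x'$ according to $Q(x,\cdot)$, and grow $D_{x'}$. The calls of vertices outside $B\cup D_x$ are unaffected by the conditioning. So with probability at least $1-Ck^2/\delta$, the set $D_{x'}$ avoids $B\cup D_x$ and is grown without a miss. In that case $\theta'|B^f\setminus B|\ge\theta'2^r\ge\frac1{11}\ln\delta$ by \eqref{eq:k}. Altogether,
\[
\E\big[\Var[W_\tau\mid U]\big]\le N_\tau e^{-\theta'k_\tau}\cdot3k^2\big(Ck^2/\delta+\delta^{-1/11}\big)\le\delta^{-1/20}N_\tau e^{-\theta'k_\tau}.
\]
Since $k_\tau\theta\le6\ln\delta$, we have $N_\tau e^{-\theta'k_\tau}\le\delta^{C\eps^{1/5}}\varphi_\tau$, and \eqref{eq:var} follows.

\paragraph{Conclusion.}
By \eqref{eq:var} and Chebyshev's inequality, with probability at least $1-\delta^{-1/90}$,
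\[
\big|W_\tau-\E[W_\tau\mid U]\big|\le\delta^{-1/90}\sqrt{\varphi_\tau}\le\delta^{-1/90}(1+\varphi_\tau).
\]
Combining this with \eqref{eq:types} and \eqref{eq:mean}, we obtain that
\[
W\ge(1-C\eps^{1/8})\Phi(\lambda)-C\eps^{1/8}
\]
with probability at least $1-C\eps^{1/8}$. By \eqref{eq:W}, $P(X\le t)\le\E[e^{-W}]\le e^{-\Phi(\lambda)}+C\eps^{1/8}$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{ss:lower}

Let $\beta=2-2/d$, $t_3=\lfloor\log_\beta(n/\ln d)\rfloor$ and $Y_t=\beta^{-t}|I_t|$. The set $I_t$ induces a connected graph, so it spans at least $|I_t|-1$ edges. Hence
\[
\E\big[|I_{t+1}|\bigm|I_t\big]\le\beta|I_t|+2/d\qquad\text{and}\qquad\Var\big[|I_{t+1}|\bigm|I_t\big]\le|I_t| .
\]
Thus $\E[Y_t]\le2$ for large $d$. For fixed $t_*$, the difference $Y_{t_3}-Y_{t_*}$ is at most $O(1/d)$ plus a centered variable of variance $O(\beta^{-t_*})$. The bound \eqref{eq:couple} holds here with $\eta'=1/d$, so $Y_{t_*}$ converges in distribution to $2^{-t_*}J_{t_*}$. Letting $t_*\to\infty$, we obtain uniformly in $x$
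\begin{equation}\label{eq:Y}
P(Y_{t_3}\le x)\ge P(H\le x)-o(1).
\end{equation}

Fix $u\in(0,1)$ and $K>2$, and set $x_t=(1-u)Ln2^{-t}(2/\beta)^{t_3}$. We claim that if $x_t\in[1/K,K]$, then $X>t$ with probability $1-o(1)$ given any $U=U_{t_3}$ with $Y_{t_3}\le x_t$.

For such a set, $|V\setminus U|\le\theta n$ with $\theta=x_t\beta^{t_3}/n=\Theta(1/\ln d)$. Let $j=j^*$, $R=t-t_3$ and $k=2^{R-j}$. Then $k\theta=(1-u)\ln N_j$, and so $k=\Theta(\ln^2d)$ by \eqref{eq:max}. Let $Z$ be the number of vertices whose backward process from time $t$ satisfies $|B_{j+1}|=2$ and $B_R\subseteq U$. All of them belong to $U_t$.

The set grown from $B_{j+1}$ in the remaining $r=R-1-j$ rounds can be coupled to be a subset of the set obtained when vertices that are reached several times make several independent calls. The latter is the range of a random walk indexed by a fixed tree $\mathcal T$ with $k$ vertices. Thus
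\[
\E[Z]\ge d^{-2j}\,d^{-(k-1)}\hom(\mathcal T,G[U]),
\]
where $\hom$ counts graph homomorphisms. Sidorenko's inequality for trees \cite{Sid} states that a graph with $n'$ vertices and average degree $d'$ admits at least $n'(d')^{k-1}$ homomorphisms from $\mathcal T$. The graph $G[U]$ has at least $(1-\theta)n$ vertices and average degree at least $d(1-\theta/(1-\theta))$. So, by \eqref{eq:max},
\[
\E[Z]\ge N_je^{-(1+o(1))k\theta}=N_j^{u-o(1)}\ge d^{u/2}.
\]

As in the proof of \eqref{eq:var}, the variance of $Z$ is at most the expected number of ordered pairs $(v,v')$ that are both counted and whose final sets intersect. Condition on the process of $v$, and let $B$ be its final set, so $|B|\le k$. For such a pair either $v'\in B$, or one of the sets grown in the last $r$ rounds from $v'$ and from $\xi_t(v')$ meets $B$. As in \eqref{eq:touch}, the expected number of such $v'$ is $O(k^2)$. Hence $\Var[Z]=O(k^2)\E[Z]$. Chebyshev's inequality gives $P(Z=0)=O(k^2d^{-u/2})=o(1)$, which proves the claim.

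By the claim and \eqref{eq:Y}, $P(X>t)\ge P(H\le x_t)-o(1)$ whenever $x_t\in[1/K,K]$. Since $x_{t+1}=x_t/2$ and $K$ is arbitrary, monotonicity in $t$ extends this to all $t$, uniformly. Finally,
\[
\log_2\big(n(2/\beta)^{t_3}\big)=\log_\beta n+O\big((\ln\ln d)/d\big).
\]
As $g$ is bounded, letting $u\to0$ yields $P(X>t)\ge P(\log_\beta n+\log_2L-\log_2H>t)-o(1)$. This is the statement of the theorem with $k=t+1$.\qed

\end{document}
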